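# Renormalized Mass-Action Kinetics and the Shift of Bifurcations in Oscillatory Reaction-Diffusion Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Lattice reaction-diffusion systems with an arbitrary mechanism of mono- and bimolecular steps are studied when the ratio $\gamma$ of the diffusion time to the reaction time is small. No closure assumption is made, and long-wavelength modes are retained. A kinetic equation with memory is derived in every dimension, with an error of the order of the square of the memory term. In three or more dimensions we then prove two results on times long enough for the mass-action law to fail: a) a stable oscillation follows anicit renormalized rate law almost up to time $\gamma^{-3/2}$, uniformly in the volume; b) near a Hopf bifurcation, and for a range of volumes near a period-doubling bifurcation, the amplitude obeys the normal form on times of order $\gamma^{-1}$, with a threshold shift given by an explicit formula. For the Willamowski-Rössler model the renormalization is exactly a change of rate constants. An example shows that the shift can be either backward or forward.

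## I. Introduction

When diffusion is fast, the concentrations in a reacting solution are expected to obey the mass-action law

$$\frac{dc}{dt}=R(c).\tag{1}$$

At any finite diffusion rate, however, reactive events leave correlations among nearby particles, and (1) is only the first term of an expansion in $\gamma$. For an oscillator the neglected terms matter even when they are small. A change of order $\gamma$ in a frequency or growth rate has an effect of order one after a time $1/\gamma$.

Velikanov and Kapral [1] treated this problem by a Chapman-Enskog expansion (see also [2]), neglecting correlations between nodes. They obtained an exponential memory kernel and found numerically that slower diffusion moves the Willamowski-Rössler model [3] backward along its bifurcation cascade. They left open the analytic calculation of the shift and the inclusion of long-wavelength modes. Spatial correlations are included in ring kinetic theory [4], in one-loop field theory [5], and in the theory of diffusion-influenced networks of Gopich and Szabo [6], which extends the effective rate constants of Collins and Kimball [7]. These theories lead to memory terms and renormalized rates of the kind found below, but they rest on truncations whose errors are not bounded.

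Rigorous work has established the mean-field limit [8,9] and the shift of the extinction threshold of the rapidly stirred contact process [10]. The long-time motion of the phase of an oscillator is understood for finite-dimensional noisy systems and for particles with mean-field interactions [11]. We know of no earlier result that controls a locally reacting oscillator in a large volume up to the time $1/\gamma$.

The purpose of this paper is to obtain such control and to calculate the shift. Our approach combines the centered correlation functions of De Masi and Presutti [9] with an iteration over time intervals in phase and amplitude coordinates, in the spirit of [11]. The main difficulty occurs in three dimensions. There the tail of the memory kernel is of order $\gamma^{3/2}$, as large as the terms of the normal form itself. We isolate this contribution and show that it does not resonate with the critical mode.

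Section II defines the model. Section III derives the kinetic equation, the long-time results and the formula for the shift. Section IV treats the Willamowski-Rössler mechanism, and Sec. V discusses the scope of the results. The probabilistic estimates are proved in the Appendices.

## II. Markov Chain Dynamics

### A. Diffusion and reaction rules

Particles of $\nu$ species occupy a periodic cubic lattice of side $L$ in $d$ dimensions. The vector of occupation numbers at node $r$ is $\eta(r)$. Each particle jumps to each neighboring node at rate $D=1/\gamma$. We write $p_t=e^{tD\Delta}\delta_0$ for the random-walk kernel and $\ell=\gamma^{-1/2}$ for the diffusion length.

Step $j$ replaces reactants $\alpha_j$ by products $\beta_j$ at one node. Its rate is $k_j\prod_i\eta_i!/(\eta_i-\alpha_{ji})!$. We assume $|\alpha_j|,|\beta_j|\le2$, where $|\cdot|$ is the sum of the moduli of the components. Species held at constant concentration are absorbed in $k_j$. This is the continuous-time version of the model of [1], without its cap on occupation numbers.

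Initially the $\eta_i(r)$ are independent Poisson variables with means $c_{0,i}$. Angle brackets denote expectations, and $C$ denotes constants independent of $\gamma$ and $L$.

With $\alpha^{[2]}=\alpha\otimes\alpha-\operatorname{diag}\alpha$, define

$$R(c)=\sum_jk_jc^{\alpha_j}(\beta_j-\alpha_j),\qquad B(c)=\sum_jk_jc^{\alpha_j}\big(\beta_j^{[2]}-\alpha_j^{[2]}\big).\tag{2}$$

The matrix $B$ is the net rate at which reactions create pairs. We put $J=R'$ and $Q=R''/2$. The constant tensor $Q$ maps matrices to vectors.

### B. Correlation hierarchy

For a polynomial $F$ in variables $\psi_i(r)$, let $:\!F\!:$ be obtained by replacing each power of $\psi_i(r)$ with the corresponding falling factorial of $\eta_i(r)$. Equivalently,

$$:\!e^{f\cdot\psi}\!:\;=\prod_{r,i}(1+f_i(r))^{\eta_i(r)}.\tag{3}$$

On (3), step $j$ at a given node acts as $k_j[(1+f)^{\beta_j}-(1+f)^{\alpha_j}]\partial_f^{\alpha_j}$, and diffusion acts as $D\Delta f\cdot\partial_f$. The generator $\hat W$ therefore satisfies

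$$\hat W:\!F\!:\;=\;:\sum_r\Big[(D\Delta\psi+R(\psi))\cdot\partial_{\psi(r)}+\tfrac12\sum_{i,k}B_{ik}(\psi)\,\partial_{\psi_i(r)}\partial_{\psi_k(r)}\Big]F:.\tag{4}$$

This is the algebraic form of the Poisson representation [12].

Given a homogeneous path $c(t)$, set $\Xi_n(r_1,\dots,r_n)=\;:\!\bigotimes_k(\psi(r_k)-c)\!:$. In particular,

$$\Xi_1=\xi=\eta-c,\qquad \Xi_2(r,r')=\xi(r)\otimes\xi(r')-\delta_{rr'}\operatorname{diag}\eta(r).\tag{5}$$

By (4), the averages $v_n=\langle\Xi_n\rangle$ obey the exact hierarchy

$$\begin{aligned}\partial_tv_n={}&\sum_k\big[(D\Delta+J(c))_kv_n+Q_kv_{n+1}+(R(c)-\dot c)_kv_{n-1}\big]\\&+\sum_{k<l}\delta_{r_kr_l}\big[B(c)v_{n-2}+B'(c)v_{n-1}+\tfrac12B''v_n\big]_{kl}.\end{aligned}\tag{6}$$

The subscripts indicate the factors on which each term acts. In $Q_kv_{n+1}$ the node $r_k$ occurs twice. We denote by $U(t,s)$ the propagator of $\dot y=J(c(t))y$.

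## III. Perturbation Theory

### A. Kinetic equation with memory

Fix a time $T$, and let $c$ solve (1) with $c(0)=c_0$. The natural small parameter is $\varepsilon=\int_0^Tp_{2s}(0)\,ds$, the mean time spent together by two walkers that start at one node.

**Result 1.** *For any $d$ and $L$, and for small $\varepsilon$, the average concentration $\bar x(t)=\langle\eta(r,t)\rangle$ satisfies on $[0,T]$*

$$\frac{d\bar x}{dt}=R(\bar x)+Qg(t)+O(\varepsilon^2),\tag{7}$$

$$g(t)=\int_0^tp_{2s}(0)\,U(t,t-s)B(c(t-s))U(t,t-s)^{\mathsf T}ds.\tag{8}$$

In Appendix A we prove that $v_1,v_2=O(\varepsilon)$ and $v_3=O(\varepsilon^2)$. The first equation of (6) reads $d\bar x/dt=R(\bar x)+Q[v_2(r,r)-v_1\otimes v_1]$. Integrating the second gives $v_2(r,r)=g+O(\varepsilon^2)$, since each term containing $\delta_{r_1r_2}$ acquires a factor $O(\varepsilon)$. This proves (7). Because $\bar x-c=O(\varepsilon)$, one may close the equation by using $\bar x$ in place of $c$ in (8).

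On the infinite lattice $p_{2s}(0)\sim(8\pi Ds)^{-d/2}$. For $L\ge\ell$, the parameter $\varepsilon$ is of order $\gamma^{1/2}$, $\gamma\ln(1/\gamma)$ and $\gamma$ in dimensions one, two and $d\ge3$, respectively. For $d\ge3$ put

$$\theta=\int_0^\infty p_{2s}(0)\,ds\,\Big|_{L=\infty}=\frac{\mathcal W_d}{4d}\,\gamma.\tag{9}$$

Here $\mathcal W_d$ is the mean number of visits of a simple random walk to its starting point, and $\mathcal W_3=1.516\ldots$ is Watson's integral. An exponential kernel corresponds to counting only the first visit.

The matrix in the integrand of (8) differs from $B(c(t))$ by $O(\min(s,1))$. Hence $g=\theta B+O(\gamma^{3/2})$ at fixed $t>0$. This suggests the renormalized law

$$\frac{dc}{dt}=R(c)+\theta\,QB(c),\tag{10}$$

whose flow we call $\Phi_t$. Result 1 does not justify (10) on long times, because its constants grow with $T$.

### B. Long-time dynamics

Let the rate constants depend smoothly on a parameter $\mu$, and set $\mu=m\gamma$ with $m$ fixed. Suppose that at $\mu=0$ eq. (1) has an orbit $X(t)$ of one of three kinds:

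(a) a hyperbolic stable limit cycle;

(b) a steady state with simple eigenvalues $\pm i\omega\ne0$, the others having negative real parts (a Hopf point);

(c) a cycle with simple multipliers $1$ and $-1$, the others lying inside the unit circle (a period-doubling point).

In each case $X$ continues to an orbit $X_\gamma$ of (10). In case (a), let $\varphi$ be its asymptotic phase, so that $\dot\varphi=\Omega$ is constant along (10). In cases (b) and (c), normal-form theory [13] provides a critical amplitude $z$ that vanishes on $X_\gamma$, and in case (c) also a phase $\varphi$. These coordinates are smooth in $c$ and in the parameters. At distance $\delta$ from $X_\gamma$ they satisfy

$$\dot z=\lambda z+b|z|^2z+O(\delta^4),\qquad \dot\varphi=\Omega+b'z^2+O(\delta^3),\tag{11}$$

where $\lambda=i\omega+\gamma\Gamma+O(\gamma^2)$. In case (b), $z$ is complex. In case (c), we put $\omega=0$, and $z$ is real and changes sign after one turn around the cycle.

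We observe the local concentration $\bar\eta(r,t)=(p_1*\eta)(r,t)$, an average over one diffusion length.

**Result 2.** *Let $d\ge3$ and $L\ge\gamma^{-4/5}$. Fix any sufficiently small $\sigma>0$ and any $K$. As $\gamma\to0$, the following bounds hold with probability $1-O(\gamma^K)$, with constants independent of $L$, $r$ and $t$.*

*In case (a), let $c_0$ be a fixed point of the basin of $X$. For $t\le\gamma^{-3/2+2\sigma}$,*

$$|\bar\eta(r,t)-\Phi_t(c_0)|\le C\big(\gamma^{3/4-2\sigma}+\gamma^{3/2}t\big).\tag{12}$$

*In cases (b) and (c), let $c_0$ lie within $O(\gamma^{1/2})$ of $X$, with $z(c_0)=\gamma^{1/2}A(0)$. Here $A$ is a solution on a fixed interval $[0,S]$ of*

$$\frac{dA}{ds}=\Gamma A+b|A|^2A,\tag{13}$$

*with $b$ taken at $\gamma=0$. For $t\le S/\gamma$,*

$$\big|e^{-i\omega t}z(\bar\eta(r,t))-\gamma^{1/2}A(\gamma t)\big|\le C\big(\gamma^{3/4-2\sigma}+\gamma^{3/2+2\sigma/5}t\big).\tag{14}$$

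*In case (c), $z$ is understood up to sign, and we also require $\min(t,\gamma L^2)\le\gamma^{-4/5}$.*

The right side of (12) tends to zero throughout the stated range. The right side of (14) is $o(\gamma^{1/2})$, and so is small compared with the amplitude.

For period doubling, the whole interval $t\le S/\gamma$ is covered when $L\le\gamma^{-9/10}$. Such systems still contain a diverging number of diffusion lengths. In larger systems (14) determines the rate of change of the amplitude: at $t=\gamma^{-4/5}$ the predicted change is of order $\gamma^{7/10}$, and the error is smaller.

### C. Derivation of the long-time bounds

We first assume $L\le2\gamma^{-4}$. Appendix D removes this restriction. A quantity is *negligible* if it is $O(\gamma^K)$ for every $K$, and an event is *typical* if its complement has negligible probability. Any intersection of polynomially many uniformly typical events is typical.

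Set

$$\tau=\gamma^{-\sigma},\quad M=\tau^{1/100},\quad G=\gamma^{3/4}\tau^{-1/5},\quad a(s)=(1+Ds)^{-3/4}+\gamma^{3/4}.\tag{15}$$

Let $P$ be convolution with $p_\tau$, and put $u=P\eta$, $t_n=n\tau$ and $u_n=u(\cdot,t_n)$. For a field $f$, let $\operatorname{osc}f$ be the maximum of $|f(r)-f(r')|$ over all pairs of nodes. Let $[f]$ be the same maximum restricted to $|r-r'|\le\ell\tau^{1/2}$.

Let $\mathcal N$ consist of the points within $\gamma^{2/5}$ of $X$ or, in case (a), of $c_0$. The forward propagator $U_0$ along $X$ is bounded. By variation of constants, a trajectory of (10) starting within $O(\gamma^{2/5})$ of $X$ follows it to that accuracy for a time $2\tau$, and has $U=U_0+O(\tau\gamma^{2/5})$. Trajectories starting near $c_0$ in case (a) converge to a hyperbolic cycle and also have bounded $U$. Thus $\|U\|\le C$ and $\|\Phi_t''\|\le C\tau$ for $t\le2\tau$ on all trajectories used below.

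We call a configuration *regular* if, at every node,

$$|\eta|\le M^{2/3},\qquad |p_s*\eta-u|\le\tau a(s)\quad(0\le s\le\tau),\tag{16}$$

$$[u]\le G,\qquad u\in\mathcal N.\tag{17}$$

Write $w$ for $\varphi$, $z$ or $(\varphi,z)$ in cases (a), (b) or (c), respectively. Phases are lifted to the real line by continuity. Appendices B–D show that the following three properties typically hold.

**(i)** If $\eta(t_n)$ is regular, then $\eta(t_{n+1})$ satisfies (16). For $t_n\le t\le t_{n+1}$ we have $|\eta|\le M$ and

$$|\bar\eta(t)-\Phi_{t-t_n}(u_n)|\le2\tau^2\gamma^{3/4},\qquad u_{n+1}=\Phi_\tau(Pu_n)+o(G).\tag{18}$$

**(ii)** If $\eta(t_{n-1})$ and $\eta(t_n)$ are regular, then

$$w(u_{n+1})=P\big[w(\Phi_\tau(u_n))\big]+\chi_{n+1}+e_{n+1}.\tag{19}$$

The error $e_{n+1}$ is $O(\tau\gamma^{3/2})$, and its $z$ component is $O(\tau G^2)$.

**(iii)** The accumulated noise $\sum_{j=2}^nP^{n-j}\chi_j$ is the sum of a spatial constant of size $O(G+t_nG^2)$ and a field of size $o(G)$. The same is true with factors $e^{-i\omega t_j}$ inserted.

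We now prove by induction that regularity persists up to the final time $T$ under consideration, taking $T\ge\tau$. Bernstein's inequality shows that the Poisson data are typically regular, with $u_0=c_0+o(G)$. By (i), $u_1=\Phi_\tau(c_0)+o(G)$, and $\eta(t_1)$ is regular.

Put $\varphi_n=\varphi(u_n)$ and $z_n=e^{-i\omega t_n}z(u_n)$. In cases (b) and (c), we add to the induction hypothesis that, for $j\le n$,

$$d_j:=\|z_j-\gamma^{1/2}A(\gamma t_j)\|_\infty\le\gamma^{1/2},\qquad \operatorname{dist}(u_j,X_\gamma)\le C_1\gamma^{1/2},$$

with $C_1$ a large constant.

By (11) and (19), each coordinate $w_n=\varphi_n$ or $z_n$ satisfies

$$w_{n+1}=P^nw_1+\sum_{j=1}^nP^{n-j}\big(\tau PF(z_j)+\chi_{j+1}+e_{j+1}\big).\tag{20}$$

For the amplitude, $F(z)=\gamma\Gamma z+b|z|^2z$. For the phase, $F=\Omega$ in case (a) and $F=\Omega+b'z^2$ in case (c). We have absorbed the rotation factors and the remainders of (11) into $\chi$ and $e$, without changing their bounds.

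The function $F$ for the amplitude has Lipschitz constant $O(\gamma)$ in the relevant range. Comparison with (13) gives

$$d_{n+1}\le C(G+t_{n+1}G^2)+C\gamma\tau\sum_{j\le n}d_j.$$

By Gronwall's inequality,

$$d_{n+1}\le C(G+t_{n+1}G^2)=o(\gamma^{1/2}).\tag{21}$$

In case (a), eq. (20) directly gives

$$|\varphi_{n+1}-\varphi(c_0)-\Omega t_{n+1}|\le C(G+\gamma^{3/2}t_{n+1}).\tag{22}$$

To recover (17) we use the standard random-walk estimate

$$\|p_s(r-\cdot)-p_s(r'-\cdot)\|_1\le C\min\Big(1,\frac{|r-r'|}{\sqrt{Ds}}\Big)e^{-Ds/(CL^2)}.$$

Put $t_*=\min(T,\gamma L^2)$. For fields with $\operatorname{osc}f_k\le1$, summation over $0\le k\le T/\tau$ gives

$$\Big[\tau\sum_kP^kf_k\Big]\le C(\tau t_*)^{1/2},\qquad \operatorname{osc}\Big(\tau\sum_kP^kf_k\Big)\le Ct_*.\tag{23}$$

Thus $[\varphi_{n+1}]$ in case (a), and $[z_{n+1}]$ in cases (b) and (c), are at most $o(G)+C\gamma^{3/2}(\tau T)^{1/2}=o(G)$.

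For the phase in case (c) we use $t_*\le\gamma^{-4/5}$. The second bound of (23) gives $\operatorname{osc}z_j\le C\gamma^{7/10}$, so $\operatorname{osc}z_j^2\le C\gamma^{6/5}$. The first bound then gives $[\varphi_{n+1}]\le o(G)+C\gamma^{4/5}\tau^{1/2}=o(G)$. In every case, therefore, $[w_{n+1}]=o(G)$.

The remaining directions are contracted. If $x,x'$ lie within $O(\gamma^{2/5})$ of one point of $X$, then

$$|\Phi_\tau x-\Phi_\tau x'|\le C|w(\Phi_\tau x)-w(\Phi_\tau x')|+o(1)|x-x'|.\tag{24}$$

Indeed, $\Phi_\tau'=U_0+o(1)$, the stable part of $U_0$ is exponentially small after a time $\tau$, and $w'$ is injective on the neutral subspace.

Apply (24) with $x=Pu_n(r)$ and $x'=Pu_n(r')$, and use (18). This gives $[u_{n+1}]=o(G)$. Next take $x'$ to be the point of $X_\gamma$ with the same phase as $x$, or the steady state in case (b). By (11), the phases separate by at most $O(\tau|x-x'|^2)$. Hence

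$$\operatorname{dist}(u_{n+1},X_\gamma)\le C|z_{n+1}|+o(1)\big(\operatorname{dist}(u_n,X_\gamma)+G\big),$$

with the first term absent in case (a). The distance is thus $o(G)$ in case (a) and at most $C_1\gamma^{1/2}$ otherwise. This closes the induction.

Finally, (18) extends (21) and (22) to intermediate times and to $\bar\eta$. This gives (12) and (14).

### D. Shift of the bifurcation point

Let $\lambda_1[V]$ be the first-order change of the critical eigenvalue or Floquet exponent when $V$ is added to the vector field. Then $\gamma\Gamma=\mu\lambda_1[\partial_\mu R]+\theta\lambda_1[QB]$. If the bifurcation is crossed transversally, the linear growth rate in (13) changes sign at

$$\mu_c=-\frac{\mathcal W_d\,\gamma}{4d}\,\frac{\operatorname{Re}\lambda_1[QB]}{\operatorname{Re}\lambda_1[\partial_\mu R]}.\tag{25}$$

By Result 2, this is the threshold of the particle system on the stated time scales. For $\mu$ strictly between $0$ and $\mu_c$, small amplitudes grow in the particle system and decay under (1), or conversely.

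At a Hopf point, let $e$ and $e^*$ be the right and left critical eigenvectors, with $e^*\cdot e=1$. The steady state moves by $-J^{-1}V$, so

$$\lambda_1[V]=e^*\cdot\big(V'e-2Q(e\otimes J^{-1}V)\big).\tag{26}$$

At a period-doubling point, let $e(t)$ and $e^*(t)$ be the antiperiodic solutions of the variational equation and its adjoint, with the same normalization. The periodic displacement $X_1$ of the orbit and the relative frequency change $\varpi$ solve $\dot X_1=JX_1+V-\varpi\dot X$. The solvability condition for the perturbed Floquet equation gives

$$\lambda_1[V]=\frac1{T_0}\int_0^{T_0}e^*\cdot\big(V'e+2Q(X_1\otimes e)-\varpi Je\big)\,dt,\tag{27}$$

where $T_0$ is the period. All quantities in (26) and (27) refer to the mass-action orbit.

## IV. Application to the Willamowski-Rössler Model

With the reservoir species suppressed, the five reversible steps are

$$\mathrm X\rightleftharpoons2\mathrm X,\quad \mathrm X+\mathrm Y\rightleftharpoons2\mathrm Y,\quad \mathrm Y\rightleftharpoons\emptyset,\quad \mathrm X+\mathrm Z\rightleftharpoons\emptyset,\quad \mathrm Z\rightleftharpoons2\mathrm Z.$$

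Their rate constants are $\kappa_{\pm1},\dots,\kappa_{\pm5}$.

### A. Renormalized rate constants

The net rates of the nonlinear steps are

$$f_1=\kappa_1c_1-\kappa_{-1}c_1^2,\qquad f_2=\kappa_2c_1c_2-\kappa_{-2}c_2^2,$$
$$f_4=\kappa_4c_1c_3-\kappa_{-4},\qquad f_5=\kappa_5c_3-\kappa_{-5}c_3^2.$$

From (2),

$$B_{11}=2f_1,\quad B_{22}=2f_2,\quad B_{33}=2f_5,\quad B_{12}=-f_2,\quad B_{13}=-f_4.$$

Equation (10) replaces each product $c_ic_k$ by $c_ic_k+\theta B_{ik}$. Each net rate is thereby multiplied by a constant. Consequently, (10) is exactly the Willamowski-Rössler law with $\kappa_{\pm3}$ unchanged and

$$\begin{aligned}\tilde\kappa_{\pm1}&=(1-2\theta\kappa_{-1})\kappa_{\pm1},&\tilde\kappa_{\pm2}&=\big(1-\theta(\kappa_2+2\kappa_{-2})\big)\kappa_{\pm2},\\ \tilde\kappa_{\pm4}&=(1-\theta\kappa_4)\kappa_{\pm4},&\tilde\kappa_{\pm5}&=(1-2\theta\kappa_{-5})\kappa_{\pm5}.\end{aligned}\tag{28}$$

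These factors are of Collins-Kimball type [6,7]. Together with Result 2, they establish the parametric description proposed in [1], for $d\ge3$ and for each fixed stable cycle and period doubling of the cascade. A bifurcation surface $H(\kappa)=0$ is displaced, to first order, to $H(\tilde\kappa)=0$.

The bound (12) also holds for the average concentration $\bar x$ when $\kappa_{-1},\kappa_3,\kappa_{-5}>0$. In that case the reaction part of $\hat W|\eta(r)|^k$ is at most $C-|\eta(r)|^k/C$ for $k=1,2$. By translation invariance, diffusion adds nothing to $d\langle|\eta|\rangle/dt$ and at most $4dD\langle|\eta|\rangle$ to $d\langle|\eta|^2\rangle/dt$. Thus $\langle|\eta|^2\rangle\le C/\gamma$ at all times, and atypical events contribute negligibly to the average.

### B. Direction of the shift

Take $\kappa_{-2}=\kappa_{-3}=\kappa_{-4}=0$. The positive steady state is given by

$$c_1=\frac{\kappa_3}{\kappa_2},\qquad c_3=\frac{\kappa_5-\kappa_4c_1}{\kappa_{-5}},\qquad Y:=\kappa_2c_2=\kappa_1-\kappa_{-1}c_1-\kappa_4c_3.$$

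Put $E=\kappa_4^2-\kappa_{-1}\kappa_{-5}$. The characteristic polynomial $\lambda^3+a_1\lambda^2+a_2\lambda+a_3$ has

$$a_1=\kappa_{-1}c_1+\kappa_{-5}c_3,\qquad a_2=\kappa_3Y-Ec_1c_3,\qquad a_3=\kappa_3\kappa_{-5}c_3Y.$$

By the Routh-Hurwitz criterion, the state is linearly stable exactly when

$$H:=(a_1a_2-a_3)/c_1=\kappa_{-1}\kappa_3Y-Ec_3a_1>0.$$

For $q>0$, consider the family

$$\kappa_{-1}=\kappa_2=\kappa_{-5}=1,\quad\kappa_4=4,\quad\kappa_3=q,\quad\kappa_5=1+4q,\quad\kappa_1=19+q+\frac{15}q-\mu.$$

Here $c_1=q$, $c_3=1$, $Y=15+15/q-\mu$ and $H=-q\mu$. At $\mu=0$ the eigenvalues are $\pm i\sqrt{15}$ and $-(1+q)$. Case (b) therefore applies, and the mass-action steady state is unstable for $\mu>0$.

Under (28), the derivatives with respect to $\theta$ at $\theta=\mu=0$ are

$$c_1'=q,\quad c_3'=4q,\quad Y'=-2Y+8-17q,\quad E'=-124,\quad a_1'=3q-2.$$

It follows that

$$H'=(-17q^2-52q-60)-(60q^2-19q-154)=94-33q-77q^2,$$

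and hence

$$\mu_c=\frac{94-33q-77q^2}{q}\,\theta.\tag{29}$$

For $q=1/2$ we obtain $\mu_c=233\theta/2$. Finite diffusion postpones the instability, which is the backward direction seen in [1]. For $q=1$ we obtain $\mu_c=-16\theta$. Small oscillations then grow in the particle system at parameter values where the mass-action law damps them. Both directions occur within the same mechanism.

## V. Conclusions

For fast diffusion in three or more dimensions, the breakdown of the mass-action law is described by the single additional term $\theta QB$. We have shown that this description survives on times when the term has changed the phase or the relative amplitude by an amount of order one. The displacement of Hopf and period-doubling points is given by (25). For the Willamowski-Rössler model it can be read from the mass-action bifurcation diagram through (28).

Several questions remain. We have assumed equal diffusion coefficients and no cap on occupation numbers. In one and two dimensions, the latter being the dimension of the simulations in [1], we have proved only Result 1. For period doubling in arbitrarily large volumes our estimates stop at $t=\gamma^{-4/5}$, because variations of the amplitude generate phase gradients. The results do not address the chaotic regime or the limit $t\to\infty$ at fixed $\gamma$.

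## Appendix A

We bound the correlations used in Result 1. Let $y_n(t)$ be the largest modulus of a component of $v_n(s)$, over all nodes and all $s\le t$. Then $y_0=1$, and $y_n(0)=0$ for $n\ge1$. Since $\sum_yp_s(r-y)p_s(r'-y)\le p_{2s}(0)$, eq. (6) gives

$$y_n(t)\le Cn\int_0^t(y_n+y_{n+1})\,ds+Cn(n-1)\varepsilon\,(y_{n-2}+y_{n-1}+y_n)(t).\tag{A.1}$$

Bimolecular steps do not increase the number of particles. The total occupation is therefore dominated by a process in which walkers split, and pairs immigrate, at constant rates. The largest $n$-point factorial moment $m_n$ of that process up to time $t$ satisfies

$$m_n(t)\le C^n+Cn\int_0^t(m_n+m_{n-1})\,ds+Cn(n-1)\varepsilon\,(m_{n-1}+m_{n-2})(t).$$

For $n\le n_0=\lceil\ln^2\varepsilon\rceil$ we have $n^2\varepsilon\le1$. Induction then gives $m_n\le(C'e^{C't})^n$ for large $C'$. Hence $y_n\le C_0^n$ on $[0,T]$, with some $C_0\ge1$.

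Compare $y_n$ with

$$\hat y_n(t)=(\varepsilon^{1/4}e^{kt})^n+C_0^n\exp(n-n_0e^{-kt}),$$

where $k$ is a large constant. Suppose that $y_n(t)=\hat y_n(t)$ for some $1\le n\le n_0$, and take the first such time. The preceding bound forces $n<n_0e^{-kt}$. Up to that time,

$$\hat y_n'\ge kn\hat y_n,\qquad \hat y_{n+1}\le eC_0\hat y_n,\qquad \hat y_{n-1},\hat y_{n-2}\le\varepsilon^{-1/2}\hat y_n.$$

The right side of (A.1) is then at most $[C(1+eC_0)/k+3Cn_0^2\varepsilon^{1/2}]\hat y_n<\hat y_n$, a contradiction. In particular, $y_8=O(\varepsilon^2)$.

For fixed $n$, Gronwall's inequality reduces (A.1) to $y_n\le C[y_{n+1}+\varepsilon(y_{n-1}+y_{n-2})]$. Descending from $n=7$ gives $y_n=O(\varepsilon)$ for $1\le n\le7$. A second descent gives $y_n=O(\varepsilon^2)$ for $3\le n\le7$.

## Appendix B

We prove property (i). Start from a regular configuration at time zero, and let $c^r(t)=\Phi_t(u(r,0))$. Put $W(r)=1+|r|/(\ell\tau^{1/2})$. By (17),

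$$|c^r(t)-c^0(t)|\le CGW(r)\qquad(t\le2\tau).$$

We center $\xi$ and $\Xi_n$ at $c=c^0$. The origin is arbitrary, so the conclusions hold at every node.

We write $f\preceq g$ if $|f|\le C\tau^NW^Ng$, where $W$ is evaluated at the most distant argument of $f$ and $N$ does not depend on $\sigma$. Only finitely many such estimates are used. We can therefore choose $\sigma$ at the end so that each fixed positive power of $\gamma$ that occurs absorbs the factors $\tau^N$.

For $s\le5\tau$ we use the standard bounds

$$\|p_s\|_2^2\le\|p_s\|_\infty\le\frac C{(1+Ds)^{3/2}},\quad \|\nabla p_s\|_1\le\frac C{(1+Ds)^{1/2}},\quad D\!\int_s^\infty\!\|\nabla p_{s'}\|_2^2ds'\le\|p_s\|_2^2.$$

Also $p_s*W^N\le C_NW^N$, and the mass of $p_s$ beyond distance $\ell\tau$ is negligible.

We also use the martingale Bernstein inequality [14]. A martingale starting at zero, with jumps at most $j$ and predictable quadratic variation at most $v$, ever exceeds $x(\sqrt v+j)$ in modulus with probability at most $2e^{-x/4}$, for $x\ge1$. We take $x=M^{1/10}$. Uniformity in $s$ and $t$ follows by using a polynomially fine grid, since the integrands have polynomially bounded Lipschitz constants and the number of jumps is typically polynomial.

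Let $\zeta$ be the first time at which, for some $r$ and some $s\le2\tau$,

$$|\eta(r,t)|>M\quad\text{or}\quad|p_s*\eta(r,t)-c^r(t)|>\tau^2a(s).$$

Before $\zeta$ we have $p_s*\xi\preceq a(s)$. Expanding the logarithm of (3) expresses $p_s^{\otimes n}*\Xi_n$ as a sum over partitions of its arguments. A singleton contributes $p_s*\xi$. A block of size $k\ge2$ contributes at most $CM\|p_s\|_\infty^{k-1}\le CMa(s)^k$. Thus, before $\zeta$,

$$p_s^{\otimes n}*\Xi_n\preceq a(s)^n.\tag{B.1}$$

Let $\mathcal M$ be the martingale part of $\eta$. For $t_0\in\{0,\tau\}$ and $t_0\le t\le\min(2\tau,\zeta)$, variation of constants gives

$$p_s*\xi(t)=U(t,t_0)\,p_{s+t-t_0}*\xi(t_0)+I_1+I_2,\tag{B.2}$$

$$I_1=\int_{t_0}^tU(t,t')\,p_{s+t-t'}*d\mathcal M,\qquad I_2=\int_{t_0}^tU(t,t')\,p_{s+t-t'}*Q\big(\Xi_2^{\rm diag}-\theta B(c)\big)dt'.$$

Here $\Xi_2^{\rm diag}(r)=\Xi_2(r,r)$. We estimate both integrals at the origin.

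The hopping rate at a node is at most $CDM$, and the reaction rate is at most $CM^2$. The quadratic variation of $I_1$ is therefore at most

$$CM(1+Ds)^{-3/2}+CM^2\gamma(1+Ds)^{-1/2}.$$

Its jumps are at most $C\|p_s\|_\infty$. Typically, then,

$$|I_1|\le CM^{11/10}\tau^{1/2}a(s),\qquad |I_1|\le CM^{3/5}\ \ (s=0),\qquad I_1=o(G)\ \ (s\ge\tau/2).\tag{B.3}$$

For $I_2$, set $h=\gamma^{2/5}$. Apply variation of constants to $\Xi_2(t')$ over the preceding interval of length $\min(h,t')$, using the diffusion propagator only. There are three contributions.

1. The initial term is $\preceq a(\min(h,t'))^2$, by (B.1). Its integral over $t'$ is $\preceq\gamma^{9/10}$.

2. The nondiffusive drift of $\Xi_2(r,r')$ has the form $F_1(r)\otimes\xi(r')+\xi(r)\otimes F_1(r')+\delta_{rr'}F_2(r)$, with $F_1,F_2\preceq1$. After convolution with $p_q^{\otimes2}$ it is $\preceq a(q)$. Its contribution is $\preceq\int_0^ha(q)\,dq\preceq\gamma^{17/20}$.

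3. In the martingale term, exchange the two time integrations. A hop from $y$ changes $(p_q^{\otimes2}*\Xi_2)(r,r)$ by at most $CM|\nabla p_q(r-y)|$. By Young's inequality, the resulting jumps of $I_2$ have Euclidean norm in $y$ at most
$$CM\|p_s\|_2\int_0^h\|\nabla p_q\|_1dq\le CMa(s)(h/D)^{1/2}.$$
For reactive jumps the corresponding bound is $CMa(s)h$. The quadratic variation is $\preceq h\,a(s)^2$, so this term is typically $\preceq\gamma^{1/5}a(s)$.

The term $\theta B$ contributes $\preceq\gamma$. Since $a(s)\ge\gamma^{3/4}$, we conclude that

$$I_2\preceq\gamma^{1/10}a(s).\tag{B.4}$$

For $t_0=0$, regularity bounds the first term of (B.2) by both $C\tau a(s)$ and $CM^{2/3}$. It also bounds it by $CG$ if $s+t\ge\tau$. Together with (B.3) and (B.4), these bounds lie strictly below both stopping thresholds, up to and including $\zeta$. Hence $\zeta>2\tau$ typically.

At $t=\tau$ the same bounds give (16). With $s=t=\tau$ they give the second relation of (18), because the Taylor remainder of $\Phi_\tau$ is $O(\tau G^2)=o(G)$. The rest of (i) follows from the definition of $\zeta$. We have also obtained

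$$|p_s*\xi(r,t)|\le CGW(r)\qquad(\tau/2\le s\le2\tau,\ \ s+t\ge\tau).\tag{B.5}$$

## Appendix C

We next calculate the mean of the nonlinear term. In the setting of Appendix B, redefine $v_n(t)=\langle\Xi_n(t)\mathbf 1_{t<\zeta}\rangle$. The stopped fields are polynomially bounded, and the event $\zeta\le2\tau$ has negligible probability. The integral form of (6) therefore holds up to negligible errors, now with $R(c)-\dot c=O(\gamma)$.

Integrate (6) over an interval of length $h\le1$ and use (B.1). This gives

$$v_n(t)\preceq a(h)^n+h\|v_{n+1}\|+\gamma\big(\|v_{n-2}\|+\|v_{n-1}\|+\|v_n\|\big).\tag{C.1}$$

The norms are suprema over $[t-h,t]$ and over nodes, after division by a suitable power of $W$. We set $v_{-1}=0$.

First take $h=\gamma^{1/3}$, so that $a(h)\le2\gamma^{1/2}$. Starting from $v_n\preceq1$, induction on $k$ gives $v_n\preceq\gamma^{n/2}+h^k$ for $t\ge kh$. With $k=6$, we obtain $v_n\preceq\gamma^{n/2}$ for $n\le4$ and $t\ge1$. Now use (C.1) with $h=1$, first for $n=1$ and then for $n=3$. For $t\ge3$ the result is

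$$v_1\preceq\gamma^{3/4},\qquad v_2\preceq\gamma,\qquad v_3\preceq\gamma^{7/4}.$$

Integrate the equation for $v_2$ from time $3$ to $t\in[\tau,2\tau]$. By (5) and (B.5), the initial term is $O(G^2W^2)$. Every source other than $\delta_{r_1r_2}B(c)$ contributes $\preceq\gamma^{7/4}$. Extending the integral of the remaining source back to time zero costs $O((D\tau)^{-3/2})$. Thus, with $g$ defined by (8) along the present path,

$$v_2(r,r,t)=g(t)+O(G^2W^N).\tag{C.2}$$

From now on, $I_1$ and $I_2$ are taken with $t_0=s=\tau$ and $t=2\tau$. Then

$$\langle I_2\mathbf 1_{\zeta>2\tau}\rangle=\int_\tau^{2\tau}U(2\tau,t)\,Q\big(g-\theta B(c)\big)\,dt+O(\tau G^2).\tag{C.3}$$

Since $U$ is bounded, $g-\theta B=O(\gamma^{3/2})$, as in Sec. III A. So (C.3) is $O(\tau\gamma^{3/2})$.

In cases (b) and (c), its critical component is smaller. Choose the time origin of $X$ so that $c=X+O(\gamma^{2/5})$. With the infinite-lattice kernel, define

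$$g_0(t)=\int_0^\infty p_{2s}(0)\big[U_0(t,t-s)B(X(t-s))U_0(t,t-s)^{\mathsf T}-B(X(t))\big]ds.$$

This function is $O(\gamma^{3/2})$. It is constant in case (b) and $T_0$-periodic in case (c).

The part $s>t$ of the integral is $O(\gamma^{3/2}\tau^{-1/2})$. For $s\le t$, replacing $X,U_0$ by $c,U$ changes the bracket by $\preceq\gamma^{2/5}s$, and the finite size of the lattice has a negligible effect. Therefore $g-\theta B=g_0+O(\gamma^{3/2}\tau^{-1/2})$.

Linearizing (11) gives

$$z'(c(2\tau))U(2\tau,t)=e^{i\omega(2\tau-t)}e^*(t)+O(\tau\gamma^{2/5}).$$

Here $e^*(t)=z'(X(t))$, taken at $\gamma=0$, is constant in case (b) and antiperiodic in case (c). The product $e^{-i\omega t}e^*Qg_0$ thus integrates to zero over each interval of length $2\pi/\omega$ or $2T_0$, respectively. Its integral over $[\tau,2\tau]$ is $O(\gamma^{3/2})$. Consequently,

$$z'(c(2\tau))\langle I_2\mathbf 1_{\zeta>2\tau}\rangle=O(\gamma^{3/2}\tau^{1/2}+\tau G^2)=O(\tau G^2).\tag{C.4}$$

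Now identify the times $0,\tau,2\tau$ with $t_{n-1},t_n,t_{n+1}$. Expand $w(u_{n+1})$ about $c(2\tau)$, and $w(\Phi_\tau(u_n))$ about $u_n=c(\tau)$. Nodes farther than $\ell\tau$ contribute negligibly to the convolution. By (B.2) and (B.5),

$$w(u_{n+1})=P\big[w(\Phi_\tau(u_n))\big]+w'(c(2\tau))(I_1+I_2)+O(\tau G^2).\tag{C.5}$$

Equations (C.3)–(C.5) give property (ii) once the mean of $I_2$ is separated from its fluctuation. This is done in Appendix D.

## Appendix D

We first show that distant regions have negligible influence on each other. Construct the dynamics from independent Poisson processes of times and positive marks, one for each node and type of event. An event occurs when its mark is below the current rate.

Let $\eta$ and $\eta'$ have the same initial data and the same Poisson processes in a cube of radius $\rho$. Suppose that their mean occupations are at most $CMe^{Ct}$, as the domination in Appendix A ensures in our applications. Suppose also that $|\eta|\le M$ before a stopping time $\zeta$. Put $V=|\eta-\eta'|$. We claim that, in the concentric cube of half the radius,

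$$\langle V(r,t)\mathbf 1_{t<\zeta}\rangle\le CM\exp\big(CMt-\rho/(2\ell)\big).\tag{D.1}$$

At an interior node, hopping contributes at most $D\Delta V$ to the drift of $V$. A reaction occurring in only one of the two systems changes $V$ by at most four. For steps of order zero or one, this happens at rate at most $CV$.

For a bimolecular step there are two possibilities. If $\eta_i'-\eta_i\ge\alpha_i$ for every reactant species, an unmatched event removes two excess particles and creates at most two. It then does not increase $V$. Otherwise some reactant has $\eta_i'\le M+1$, and the two rates differ by at most $CMV$.

The drift is therefore at most $D\Delta V+CMV$. The maximum principle, with the comparison function

$$CMe^{C'Mt}\sum_{i=1}^d\frac{\cosh(r_i/\ell)}{\cosh(\rho/\ell)},$$

proves (D.1).

Take $\rho=\ell\tau^3$. For each $r$, run a copy of the dynamics from $t_{n-1}$ to $t_{n+1}$ in the cube about $r$ alone, deleting particles that leave it. Define $Z(r)$ by the formula for $I_2$ centered at $r$, using this copy with occupations truncated at $M$ and summing over the half cube. Truncate $Z$ at the bound $Z_*\preceq\gamma^{17/20}$ given by (B.4).

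By (D.1), $Z-I_2$ is typically negligible. The conditional mean $\bar Z$ of $Z$, given the history up to $t_{n-1}$, agrees with (C.3) up to a negligible error. Property (ii) therefore holds with

$$\chi_{n+1}(r)=w'(c^r(2\tau))\,(I_1+Z-\bar Z)(r).$$

Here $I_1$ is stopped at $\zeta$, and we set $\chi_{n+1}=0$ if $\eta(t_{n-1})$ is not regular.

To prove (iii), consider $\sum_rf(r)\chi_{n+1}(r)$ for deterministic weights $f$. By Young's inequality, the part containing $I_1$ has quadratic variation at most $CM^2\tau\|f\|_2^2$. Its jumps are at most $C\gamma^{3/2}\|f\|_1$.

For the other part, divide the nodes into $C\rho^d$ classes such that the cubes within each class are disjoint. Within a class, the $Z(r)$ are conditionally independent. Hoeffding's lemma and Hölder's inequality, combined as in [15], show that the sum is conditionally sub-Gaussian, with variance parameter at most $C\rho^dZ_*^2\|f\|_2^2$. These parameters add over even $n$ and over odd $n$ separately.

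For $k\ge1$, split the kernel of $P^k$ into $L^{-d}$ and $f_k=p_{k\tau}-L^{-d}$. Fourier summation gives $\|f_k\|_2^2\le C(Dk\tau)^{-d/2}$. Since $d\ge3$, the sum over $k$ converges. The total variance parameter of the nonconstant part is at most

$$CM^2\gamma^{3/2}\tau^{-1/2}+C\tau^{3d}Z_*^2.$$

This part is therefore typically $o(G)$. The term $k=0$ is $o(G)$ by (B.3) and the bound on $Z_*$.

The constant part has variance parameter $\preceq t_nL^{-3}\le t_n\gamma^{12/5}$. It is typically $O(G+t_nG^2)$, because $G+t_nG^2\ge2t_n^{1/2}G^{3/2}$ and $G^{3/2}=\gamma^{9/8}\tau^{-3/10}$. Deterministic factors of modulus one affect none of these estimates. This proves (iii).

Finally, let $L>2\gamma^{-4}$. Couple the system to one of side $\lceil\gamma^{-4}\rceil$ in a cube of radius $\rho=\gamma^{-4}/3$. We have proved that the smaller system typically has $|\eta|\le M$ throughout the relevant time interval, whose length is at most $\gamma^{-3/2}$. Since $\rho/\ell\gg M\gamma^{-3/2}$, the bound (D.1) is negligible. The tail of $p_1$ outside the half cube is $O(e^{-\rho/(2\ell)})$, so it also contributes negligibly against mean occupations $O(e^{Ct})$. The two values of $\bar\eta(r,t)$ thus typically differ by a negligible amount, which proves Result 2 for all the stated volumes.
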